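# The $c_0$-extension property for non-monotone maps of compact lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correa and Tausk characterized the increasing surjections $\phi:K\to L$ of compact lines for which every $c_0$-valued operator on $\phi^*C(L)$ extends to $C(K)$. We give a characterization for all continuous surjections of compact lines with the intermediate value property, with the optimal extension constant $2$. This covers every continuous surjection between connected compact lines. We also prove that the Correa–Tausk condition, suitably reformulated, is sufficient for arbitrary unital subalgebras of $C(K)$. Finally, for a continuous image $L$ of a compact line, we show that every continuous surjection from a compact line onto $L$ has the extension property if and only if $L$ contains no Cantor set.

## 1. Introduction

A *compact line* is a linearly ordered set that is compact in its order topology. Every closed unital subalgebra of the real algebra $C(K)$ has the form $\phi^*C(L)=\{f\circ\phi:f\in C(L)\}$ for a continuous surjection $\phi:K\to L$ onto a compact Hausdorff space.

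The map $\phi$ has the *$c_0$-extension property* ($c_0$EP) if every bounded operator $T:\phi^*C(L)\to c_0$ has a bounded extension $C(K)\to c_0$. It has the *$\lambda$-$c_0$EP* if the extension can be chosen with norm at most $\lambda\|T\|$. Correa and Tausk [2] asked which subalgebras of $C(K)$ have the $c_0$EP when $K$ is a compact line.

### Known results

Put $Q(\phi)=\{x\in L:|\phi^{-1}(x)|>1\}$. The main theorem of [4] is the following.

> An **increasing** continuous surjection $\phi:K\to L$ of compact lines has the $c_0$EP if and only if $A\cap Q(\phi)$ is countable for every separable $G_\delta$ set $A\subset L$ all of whose points are two-sided limit points of $A$.

Ronchim and Tausk [6] studied $c_0(I)$-valued operators, again for increasing maps.

Without monotonicity, the $c_0$EP was known when $L$ is countable or, more generally, scattered and hereditarily paracompact [2]. It also holds when an Eberlein compact subset of $K$ maps onto $L$ [2]. By [3], subspaces of $C(K)$ with separable dual have the extension property, and all subspaces have it exactly when $K$ is $\aleph_0$-monolithic; see also [1]. The introduction of [6] describes the non-increasing case as much harder, and as solved only for countable $L$.

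### New results

A *Polish subspace* is a subset that is separable and completely metrizable in the relative topology. *Components* of a subset of an ordered set are its maximal order-convex subsets. *Almost all* means all but countably many, and *almost contained* has the corresponding meaning.

A map $\phi$ between compact lines has the *intermediate value property* (IVP) if on each interval $[a,b]$ it takes every value between $\phi(a)$ and $\phi(b)$. Increasing surjections have the IVP. So do all continuous maps from a connected compact line to a compact line.

**Theorem A.** *Let $\phi:K\to L$ be a continuous surjection of compact lines with the IVP. The following are equivalent.*

1. *$\phi$ has the $c_0$EP.*
2. *$\phi$ has the $2$-$c_0$EP.*
3. *For every Polish subspace $P\subset L$ there are Polish subspaces $G_1,G_2,\dots$ of $K$ such that, for almost all $x\in P$, either $\phi^{-1}(x)$ has infinitely many components, or $|\phi^{-1}(x)\cap G_k|\ge k$ for some $k$.*

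For increasing $\phi$, condition (3) says that $Q(\phi)$ meets every Polish subspace of $L$ in a countable set. This is equivalent to the condition of [4]; see §3.3. For non-monotone maps, the pair $(L,Q(\phi))$ no longer determines whether the $c_0$EP holds.

The next theorem needs neither an order on $L$ nor the IVP. A *loop* is an interval $[a,b]\subset K$ with $a<b$ and $\phi(a)=\phi(b)$. Its *base point* is $\phi(a)$.

**Theorem B.** *Let $\phi:K\to L$ be any continuous surjection from a compact line onto a compact Hausdorff space. Suppose that, for every family of pairwise disjoint loops, the set of base points meets every Polish subspace of $L$ in a countable set. Then $\phi$ has the $22$-$c_0$EP.*

The hypothesis holds if $Q(\phi)$ meets every Polish subspace in a countable set. Thus the sufficiency half of the theorem of [4] holds for all unital subalgebras. The hypothesis also holds if $K$ is separable and $\phi$ is nonconstant on every nondegenerate interval.

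**Theorem C.** *Let $L$ be a Hausdorff continuous image of a compact line.*

1. *Every continuous surjection from a compact line onto $L$ has the $c_0$EP if and only if $L$ contains no copy of the Cantor set.*
2. *Let $K$ be a compact line containing no Cantor set, such as the double arrow space. A continuous surjection $\phi:K\to L$ whose fibres have finitely many components has the $c_0$EP if and only if $L$ contains no Cantor set.*

All results are theorems of ZFC. The constant $22$ is not optimized. We do not obtain a single necessary and sufficient condition covering every $\phi$.

The use of distribution functions and their connection with $G_\delta$ sets come from [2–4]. In particular, Lemma 4(c,d) reworks arguments of [4], and the inequality used in Lemma 2 appears in [6].

## 2. Preliminaries

Weak\*-null sequences of measures are called *null*. A *lift* of $\mu\in M(L)$ is a measure $\nu\in M(K)$ with $\phi_*\nu=\mu$. Norm-preserving lifts exist by Hahn–Banach. The $\lambda$-$c_0$EP says that every null sequence in the unit ball of $M(L)$ has a null sequence of lifts of norm at most $\lambda$.

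In this section $K$ is a compact line with endpoints $0_K,1_K$. Write
$$F_\nu(t)=\nu([0_K,t]),\qquad \langle a,b\rangle=\delta_a-\delta_b .$$
We call $\langle a,b\rangle$ a *dipole*. A *gap* is an interval $[a,b]$ with exactly two points. Two intervals are *nonoverlapping* if they share at most one point.

For $a<b$, a *ramp on $[a,b]$* is a continuous $h:K\to[0,1]$ equal to $0$ on $[0_K,a]$ and to $1$ on $[b,1_K]$. Increasing ramps exist because increasing continuous functions separate points [5, Proposition 3.2].

A *partition* is a finite set $S=\{0_K=s_0<\dots<s_r=1_K\}$. Its *steps* are the intervals $[s_{i-1},s_i]$. Partitions are directed by inclusion. Let $\nu^S$ be the image of $\nu$ under $t\mapsto\min\{s\in S:s\ge t\}$, and put
$$m(\nu,S)=\max_i|\nu|((s_{i-1},s_i)).$$
Then $\|\nu^S\|\le\|\nu\|$ and $F_{\nu^S}=F_\nu$ on $S$. Moreover, for every increasing ramp $h$,
$$\|F_{\nu^S}-F_\nu\|_\infty\le m(\nu,S),\qquad |(\nu^S-\nu)(h)|\le m(\nu,S).\tag{2.1}$$

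**Lemma 1.**

(a) *For $f\in C(K)$ and $\varepsilon>0$ there is a partition such that $f$ oscillates by less than $\varepsilon$ on every closed interval containing no step. Hence $f$ oscillates by at least $\varepsilon$ on only finitely many members of any nonoverlapping family of closed intervals.*

(b) *A set containing $1$ and a ramp on each nondegenerate closed interval is linearly dense in $C(K)$.*

(c) *As $S$ increases, $m(\nu,S)\to0$ and $\nu^S\to\nu$ in the weak-star topology.*

*Proof.* Each $t$ has a closed interval neighbourhood $J_t$ with $\operatorname{osc}(f,J_t)<\varepsilon/2$ and $|\nu|(J_t\setminus\{t\})<\varepsilon$. Take a finite subcover. Let $S$ consist of its endpoints and the corresponding points $t$. Every step that is not a gap lies in one of the chosen $J_t$. Thus $f$ oscillates by less than $\varepsilon/2$ on it, and $m(\nu,S)<\varepsilon$.

A closed interval containing no step is a union of at most two proper closed subintervals of steps with a common endpoint. This gives (a). If $h_i$ is a ramp on the $i$-th step, then $f(s_0)+\sum_i(f(s_i)-f(s_{i-1}))h_i$ is within $\varepsilon$ of $f$. This gives (b), and (c) follows using (2.1). ∎

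**Lemma 2.** *If $(\nu_n)$ is null and $a<b$, then $\inf_{[a,b)}|F_{\nu_n}|\to0$.*

*Proof.* If $h$ is a ramp on $[s,t]$, then
$$|F_{\nu_n}(s)|\le|\nu_n(1-h)|+|\nu_n|((s,t)).$$
If $[a,b]$ contains a gap, apply this to the gap. Otherwise, for any $r$, apply it to $r$ nonoverlapping nondegenerate subintervals. The upper limit of the infima is then at most $\sup_n\|\nu_n\|/r$. ∎

**Lemma 3.** *A finitely supported $\nu$ with $\nu(K)=0$ is a finite sum $\sum_i c_i\langle a_i,b_i\rangle$, where $a_i<b_i$ lie in $\operatorname{supp}\nu$ and*
$$2\sum_i|c_i|=\|\nu\|,\qquad \sum_{i:\,a_i\le t<b_i}|c_i|=|F_\nu(t)|\quad(t\in K).$$
*If $|F_\nu|\le1$, one can further write $c_i=\sum_{l\ge1}c_{i,l}$ with $|c_i|=\sum_l|c_{i,l}|$, so that $\sum_{i:\,a_i\le t<b_i}|c_{i,l}|$ is at most $2^{-l}$ and vanishes when $|F_\nu(t)|\le2^{-l}$.*

*Proof.* For $s>0$, the components of $\{F_\nu\ge s\}$ and $\{F_\nu\le-s\}$ are intervals $[a,b)$ with endpoints in the support. Give each such interval the coefficient $\pm$(Lebesgue measure of the set of levels $s$ at which it occurs), with the sign of $F_\nu$ on it. A point $t$ occurs as an endpoint for levels of total measure $|\nu(\{t\})|$, counting the two signs separately. The first assertions follow. To define $c_{i,l}$, count only the levels $s\in(2^{-l},2^{1-l}]$. ∎

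A finite or infinite sequence of nondegenerate intervals $[a_j,b_j]$ is *shrinking* if each nondegenerate interval is contained in only finitely many of its terms. Its *limit set* consists of the points lying in $(a_j,b_j)$ for infinitely many $j$.

**Lemma 4.**

(a) *If $D$ is a countable dense subset of a Polish subspace $P\subset K$, then almost all points of $P$ are two-sided limit points of $D$. Hence $P$ meets only countably many members of any disjoint family of nondegenerate closed intervals.*

(b) *The limit set of a shrinking sequence is a Polish $G_\delta$ subset of $K$ consisting of two-sided limit points of $K$. For an infinite shrinking sequence, $(\langle a_j,b_j\rangle)$ is null.*

(c) *Every Polish subspace is almost contained in the limit set of a shrinking sequence.*

(d) *If $(\nu_n)$ is null and $r>0$, then $\{t:|F_{\nu_n}(t)|>r\text{ for infinitely many }n\}$ is almost contained in a Polish subspace.*

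*Proof.* (a) Fix a countable base of $P$. A point of $P$ that is not a two-sided limit point of $D$ is the maximum or minimum of a member of this base. A nondegenerate closed interval containing a two-sided limit point of $D$ meets $D$.

(b) Let $x$ be in the limit set and $y<x<z$. All but finitely many $j$ with $a_j<x<b_j$ satisfy $y<a_j<b_j<z$. So $x$ is a two-sided limit point, and the intervals $(a_j,b_j)$ induce a countable base of the limit set. A second countable $G_\delta$ subset of a compact Hausdorff space is Polish. The last assertion follows from Lemma 1(a).

(c) Let $P$ be uncountable and $D$ as in (a). Let $P_0$ be the set of two-sided limit points of $D$ in $P\setminus D$. It is co-countable in $P$, so it has a compatible complete metric.

We construct countable nonoverlapping covers $\mathcal U_k$ of $P_0$ by intervals $[a,b]$ with $a,b\in D$, each cover refining the preceding one. We require that $[a,b]\cap P_0$ be nonempty of diameter at most $1/k$, and that $(a,b)$ omit the first $k$ points of $D$. The admissible intervals at stage $k$ form a countable cover of $P_0$. Enumerate them and subdivide each at the endpoints of its predecessors. Discard the pieces that lie in a predecessor or miss $P_0$. This gives $\mathcal U_k$.

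Suppose a nondegenerate interval $J$ lies in a member of $\mathcal U_k$ for infinitely many $k$. These members are nested, so by completeness they share a point $x\in P_0$. Take $t\in J\setminus\{x\}$ and $d\in D$ strictly between $x$ and $t$. Then $d$ lies strictly inside all these members, a contradiction. So the members of all the $\mathcal U_k$ form a shrinking sequence whose limit set contains $P_0$.

(d) Choose $S_n$ with $m(\nu_n,S_n)<r/3$. Collect, for all $n$, the steps $[a,b]$ of $S_n$ with $|F_{\nu_n}(a)|>2r/3$. On such an $[a,b)$ we have $|F_{\nu_n}|>r/3$. By Lemma 2 these steps form a shrinking sequence. Its limit set contains the set in question, apart from points of $\bigcup_nS_n$. ∎

By (a), the lexicographic product $K\times\{0,1\}$ contains no Cantor set.

## 3. Maps with the intermediate value property

The implication (2)⇒(1) in Theorem A is trivial.

### 3.1. Proof of (1)⇒(3)

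Let $P\subset L$ be an uncountable Polish subspace. By Lemma 4 there is a null sequence $\mu_n=\langle y_n,z_n\rangle$ such that almost every $x\in P$ satisfies $F_{\mu_n}(x)=1$ infinitely often. Let $(\nu_n)$ be a null sequence of lifts, and put
$$u(t)=\limsup_n|F_{\nu_n}(t)|.$$
By Lemma 4(d), the set $\{u>2^{-k}\}$ is almost contained in a Polish subspace $G_k$.

Almost every $x$ also satisfies $|\nu_n|(\phi^{-1}(x))=0$ for all $n$. Take $x\in P$ with both properties, and suppose its fibre has $m<\infty$ components. Choose $t_1<\dots<t_m$, one in each component.

Each of the intervals $[0_K,t_1],(t_1,t_2],\dots,(t_m,1_K]$ remains convex when the fibre is removed from it. By the IVP, on what remains either $\phi<x$ throughout or $\phi>x$ throughout. So $F_{\mu_n}(x)$ is the sum of the $\nu_n$-measures of some of these intervals. Since $\nu_n(K)=0$,
$$|F_{\mu_n}(x)|\le\sum_{i=1}^m|F_{\nu_n}(t_i)|.$$
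Hence $\sum_iu(t_i)\ge1$. For some $k$, the $k$-th largest of the numbers $u(t_i)$ therefore exceeds $2^{-k}$. Apart from countably many $x$, this gives $|\phi^{-1}(x)\cap G_k|\ge k$. ∎

### 3.2. Proof of (3)⇒(2)

For $y<z$ in $L$, a *crossing* of $[y,z]$ is an interval $[s,t]\subset K$ with $\{\phi(s),\phi(t)\}=\{y,z\}$ and $\phi((s,t))\subset(y,z)$. Its *dipole* is whichever of $\pm\langle s,t\rangle$ lifts $\langle y,z\rangle$.

Every closed interval whose image contains $y$ and $z$ contains a crossing: take a minimal subinterval joining the two fibres and use the IVP. No endpoint of a crossing of $[y,z]$ lies strictly inside another. So these crossings are nonoverlapping, and there are finitely many by Lemma 1(a).

We use two types of ramps.

* **Type I:** $h=g\circ\phi\circ r$. Here $r(t)=\min(b,\max(a,t))$ for some $a<b$, and $g:L\to[0,1]$ is continuous and monotone with $g(\phi(a))=0$ and $g(\phi(b))=1$.
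* **Type II over $x$:** $h$ is a ramp on an interval $[a,b]\subset\phi^{-1}(x)$.

Every nondegenerate closed interval carries a ramp of one of these types. By Lemma 1(b), these ramps together with $1$ are linearly dense.

A statement holds *for $y,z$ near $x$* if there are $y_0<x<z_0$ such that it holds whenever $y_0<y<x<z<z_0$.

**Lemma 5.** *Assume (3), and let $R\subset L$ be almost contained in a Polish subspace. For all $y<z$ there are lifts $\Lambda(y,z)$ of $\langle y,z\rangle$, of norm at most $4$, with the following properties.*

(i) *For $h=g\circ\phi\circ r$ of type I, $|\Lambda(y,z)(h)|\le|g(y)-g(z)|$.*

(ii) *For $h$ of type II over $x$, $|\Lambda(y,z)(h)|\le1$, and $\Lambda(y,z)(h)=0$ unless $y<x<z$.*

(iii) *If moreover $x\in R\setminus\{0_L,1_L\}$ and $\varepsilon>0$, then $|\Lambda(y,z)(h)|\le\varepsilon$ for $y,z$ near $x$.*

*Proof.* Let $R$ be almost contained in the Polish subspace $P$, and take the sets $G_k$ from (3). By Lemma 4(c), we may assume each $G_k$ is the limit set of a shrinking sequence. Write $G_k=\bigcap_jU_{k,j}$, with $U_{k,j}$ open and decreasing in $j$.

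*Exceptional values.* Call $x$ a *turning value* if it is the maximum or minimum of $\phi$ on some $[a,b]$ with $\phi(a)\ne x\ne\phi(b)$. We claim that $P$ contains only countably many turning values.

Let $D$ be countable and dense in $P$. Suppose $x$ is such a maximum and is a two-sided limit point of $D$. Choose $d,d'\in D$ with $\phi(a),\phi(b)<d<d'<x$. Then $x$ is the maximum of $\phi$ on a component of the open set $\{\phi>d\}$ that meets the compact set $\{\phi\ge d'\}$. For each pair $d,d'$ there are finitely many such components. Minima are treated symmetrically, and Lemma 4(a) proves the claim.

By Lemma 4(a), each $G_k$ meets only countably many nondegenerate components of fibres. So there is a countable $E\subset L$ such that every $x\in R\setminus E$ has these properties:

* $x$ satisfies the alternative in (3);
* $x$ is not a turning value, and $x\ne\phi(0_K),\phi(1_K)$;
* no nondegenerate component of $\phi^{-1}(x)$ meets any $G_k$.

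*Choice of crossings.* Define the *rank* of a set $\mathcal C$ of $k\ge1$ crossings of $[y,z]$ as
$$\sup\Big(\{k\}\cup\Big\{j:\bigcup\mathcal C\subset U_{k,j}\Big\}\Big)\in\mathbb N\cup\{\infty\}.$$
Choose $\mathcal C(y,z)$ of maximal rank. Let $\Lambda_0(y,z)$ be the average of the dipoles of its members.

We claim that, for $x\in R\setminus E$ and every $j$, this rank is at least $j$ for $y,z$ near $x$. Call $[s,t]$ *suitable* if it meets $\phi^{-1}(x)$ but its endpoints lie outside that fibre. As $x$ is not a turning value, $\phi$ takes values on both sides of $x$ on a suitable interval. Such an interval thus contains a crossing of $[y,z]$ for $y,z$ near $x$.

If the fibre has infinitely many components, there are $j$ nonoverlapping suitable intervals. Otherwise, for some $k$, the fibre contains $k$ points of $G_k$. These are isolated in the fibre and are two-sided limit points of $K$. So $U_{k,j}$ contains $k$ disjoint suitable intervals. The claim follows in both cases.

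*Estimates for $\Lambda_0$.* For a crossing $[s,t]$, either $r(s)=r(t)$ or both points lie in $[s,t]$. This gives (i) for $\Lambda_0$.

Let $h$ be a ramp on $[a,b]\subset\phi^{-1}(x)$. It is constant on each crossing that does not overlap $[a,b]$. A crossing that overlaps $[a,b]$ contains it, and then $y<x<z$. There is at most one such crossing. Hence
$$|\Lambda_0(y,z)(h)|\le1/|\mathcal C(y,z)|,$$
and the left side vanishes unless $y<x<z$ and $a\in\bigcup\mathcal C(y,z)$. This gives (ii).

Suppose also that $x\in R\setminus E$, so $a$ belongs to no $G_k$. Given $k_0$, choose $j>k_0$ with $a\notin U_{k,j}$ for all $k\le k_0$. A set of crossings that covers $a$ and has rank at least $j$ must have more than $k_0$ members. This gives (iii) for $\Lambda_0$ and $x\in R\setminus E$.

*Splitting at $E$.* Enumerate $E$. If $(y,z)$ meets $E$, let $e$ be the first enumerated point in it, and set
$$\Lambda(y,z)=\Lambda_0(y,e)+\Lambda_0(e,z).$$
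Otherwise set $\Lambda(y,z)=\Lambda_0(y,z)$. The estimates just proved persist, because $g$ is monotone and $x$ lies in at most one of $(y,e)$ and $(e,z)$. If $x\in E$, then $e=x$ for $y,z$ near $x$. In that case $\Lambda(y,z)(h)=0$ for $h$ of type II over $x$. ∎

Now let $(\mu_n)$ be null in $M(L)$. Assume first that $\mu_n(L)=0$ and $|F_{\mu_n}|\le1$. For $l\ge1$ put
$$R_l=\{x:|F_{\mu_n}(x)|>2^{-l}\text{ for infinitely many }n\}.$$
By Lemma 4(d), Lemma 5 applies to $R_l$. Denote the resulting lifts by $\Lambda_l$.

For a partition $S$ of $L$, write $\mu_n^S=\sum_{l,i}c_{i,l}\langle y_i,z_i\rangle$ as in Lemma 3, and set
$$\nu_{n,S}=\sum_{l,i}c_{i,l}\Lambda_l(y_i,z_i).$$
This is a lift of $\mu_n^S$ of norm at most $2\|\mu_n\|$. Let $\nu_n$ be a weak\* cluster point as $S$ increases. Then $\nu_n$ lifts $\mu_n$, $\nu_n(K)=0$, and $\|\nu_n\|\le2\|\mu_n\|$.

To prove that $(\nu_n)$ is null, fix a ramp $h$ of type I or II and put
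$$A_{n,l,S}=\sum_i|c_{i,l}|\,|\Lambda_l(y_i,z_i)(h)|,\qquad A_{n,l}=\limsup_SA_{n,l,S}.$$
We have $A_{n,l,S}\le2^{-l}$. For type II this follows from (ii) and Lemma 3. For type I, use (i), expand $|g(y_i)-g(z_i)|$ over the steps of $S$, and apply Lemma 3 at the left endpoint of each step. Thus $|\nu_n(h)|\le\sum_lA_{n,l}$, and it suffices to prove that $A_{n,l}\to0$ for each fixed $l$.

If $h$ is of type II over $x\notin R_l$, then $A_{n,l,S}=0$ for all large $n$ and all $S\ni x$.

In the remaining cases, fix $\varepsilon>0$. There is a finite family $\mathcal J$ of nondegenerate closed intervals of $L$ such that $|\Lambda_l(y,z)(h)|\le\varepsilon$ whenever $[y,z]$ contains no member of $\mathcal J$. For type I, apply Lemma 1(a) to $g$. For type II, take $[y_0,x]$ and $[x,z_0]$ from (iii), or the empty family if $x$ is an endpoint of $L$.

For $[v,w]\in\mathcal J$ and any $t\in S\cap[v,w)$, Lemma 3 gives
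$$\sum_{i:\,[y_i,z_i]\supset[v,w]}|c_{i,l}|\le|F_{\mu_n}(t)|.$$
Consequently
$$A_{n,l}\le\varepsilon\|\mu_n\|+\sum_{[v,w]\in\mathcal J}\inf_{[v,w)}|F_{\mu_n}|.$$
Since $\varepsilon$ is arbitrary, Lemma 2 gives $A_{n,l}\to0$. So $(\nu_n)$ is null.

For a general null sequence with $\|\mu_n\|\le1$, apply this to $\mu_n-\mu_n(L)\delta_{1_L}$ and add norm-preserving lifts of $\mu_n(L)\delta_{1_L}$. We obtain null lifts $\nu_n$ with $\limsup\|\nu_n\|\le2$. Let $\nu_n^0$ be norm-preserving lifts of $\mu_n$, and put $\varepsilon_n=\min\{1,(\|\nu_n\|-2)^+\}$. Then $(1-\varepsilon_n)\nu_n+\varepsilon_n\nu_n^0$ are null lifts of norm at most $2$. This proves Theorem A. ∎

### 3.3. The increasing case, and examples

Let $\phi$ be increasing, so that each fibre has one component. By Lemma 4(a), condition (3) forces $P\cap Q(\phi)$ to be countable. Conversely, if that set is countable, take $G_1=\phi^{-1}(P\setminus Q(\phi))$, which is homeomorphic to the Polish space $P\setminus Q(\phi)$.

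The test sets $A$ of [4] are second countable $G_\delta$ sets, hence Polish. Every Polish subspace is almost contained in such a set: take the limit set from Lemma 4(c), pass to its perfect kernel, and delete the countably many points that are not two-sided limit points of the kernel. Thus Theorem A contains the main theorem of [4].

The constant $2$ is optimal. Let $\phi$ identify $0$ and $1$ in $K=[-1,0]\cup[1,2]$. The lifts of the null sequence $\phi_*\langle-\frac1n,1+\frac1n\rangle$ have the form $\langle-\frac1n,1+\frac1n\rangle+c_n\langle0,1\rangle$. They are null only if $c_n\to-1$.

For $A\subset[-1,1]$, let $K_A=([-1,1]\times\{0\})\cup(A\times\{1\})$, ordered lexicographically. For continuous $f:[-1,1]\to\mathbb R$, the map $\phi(t,i)=f(t)$ onto its range has the IVP. By Lemma 4(a), each Polish subspace of $K_A$ is, up to a countable set, a copy of a $G_\delta$ subset of $[-1,1]$ disjoint from $A$.

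**Example 1.** Take $A=[-1,1]$, the double arrow case. Then $\phi$ has the $c_0$EP if and only if almost all nonempty level sets of $f$ are infinite. A coordinate of a square-filling curve has this property, although $Q(\phi)=L$ is an interval.

**Example 2.** Take $f(t)=|t|$. For $A=(0,1]$, condition (3) holds with $G_1=[-1,0)\times\{0\}$.

Now let $B\subset(0,1]$ be a dense $G_\delta$ set of measure zero, let $B'=(0,1]\setminus B$, and take $A=B\cup(-B')$. Condition (3) would make a co-countable subset of $B'$ a dense $G_\delta$ set disjoint from $B$. This contradicts Baire's theorem.

These two maps have the same range and the same fibre cardinality at every point, but only the first has the $c_0$EP.

## 4. Proof of Theorem B

We use two known results.

* **Sobczyk's theorem for separable quotients** [2, Proposition 2.2(a)]. If $X_0$ is a closed subspace of a Banach space $X$ and $X/X_0$ is separable, then every bounded $T:X_0\to c_0$ extends to $X$ with norm at most $2\|T\|$.
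* **Kantorovich–Rubinstein duality** [7, Theorem 1.14]. A finitely supported measure $\sigma$ of total mass zero on a compact metric space $(Y,d)$ is a finite sum $\sum c_i\langle y_i,z_i\rangle$, with $c_i>0$, $y_i\ne z_i$, $2\sum c_i=\|\sigma\|$, and
$$\sum c_i\,d(y_i,z_i)=\sup\{\sigma(f):f\text{ is 1-Lipschitz}\}.$$

### Step 1. Reduction to a separable line

Let $(\mu_n)$ be null with $\|\mu_n\|\le1$, and let $\nu_n^0$ be norm-preserving lifts. Choose partitions $S_n$ with $m(\nu_n^0,S_n)\to0$, and put
$$\nu_n=\frac{(\nu_n^0)^{S_n}-\mu_n(L)\delta_{1_K}}{1+|\mu_n(L)|}.$$
These measures are finitely supported, have mass zero, and have norm at most $1$. By (2.1) and Lemma 1(b), $(\nu_n^0-\nu_n)$ is null, with norms at most $2$. It suffices to find null lifts of the null sequence $(\phi_*\nu_n)$ with norms at most $20$.

Let $T=\bigcup_nS_n$. Replace $K$ by the lexicographically ordered compact line $(\overline T\times\{0\})\cup(T\times\{1\})$. Replace $L$ by $\phi(\overline T)$, $\phi$ by its composition with the projection, and $\nu_n$ by its copy on $T\times\{0\}$. Lifts on the new line push forward to lifts on the old one. The new map has two properties.

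**(P1)** There is a countable set $D$ of gaps such that every nondegenerate closed interval containing no member of $D$ is a gap.

**(P2)** Each Polish subspace of $L$ contains only countably many points $x$ whose fibre contains a gap.

For (P1), take the gaps $\{t\}\times\{0,1\}$ with $t\in T$. For (P2), any other gap inside a fibre gives a loop in the original line whose endpoints are consecutive in $\overline T$. Such loops are disjoint when their base points differ, so the hypothesis of the theorem applies.

### Step 2. Metrizable quotients

A *$D$-interval* is one of the clopen intervals obtained by cutting $K$ at finitely many gaps from $D$. By Lemma 1(a), a continuous real function is nonconstant on only countably many gaps. Alternating countably many enlargements, we may therefore enlarge $D$, keeping it countable, and find a countable $\mathcal F\subset C(L)$ such that:

* for $f\in\mathcal F$, the function $f\circ\phi$ is constant on every gap outside $D$;
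* if $J,J'$ are $D$-intervals with disjoint images, some $f\in\mathcal F$ equals $0$ on $\phi(J)$ and $1$ on $\phi(J')$.

Enumerate $D=\{[a_j,b_j]\}$. Put $q=\sum_j2^{-j}\chi_{[b_j,1_K]}$ and $I=q(K)\subset[0,1]$. The map $q$ is continuous and increasing. By (P1), each fibre $K_u=q^{-1}(u)=[u^-,u^+]$ is a point or a gap outside $D$. In the second case call $u$ *double*. The $D$-intervals containing $K_u$ form a neighbourhood base of $K_u$.

Let $p=(f)_{f\in\mathcal F}:L\to Y=p(L)\subset\mathbb R^{\mathcal F}$, and fix a compatible metric $d$ on $Y$. There is a continuous surjection $\psi:I\to Y$ with $\psi q=p\phi$. Moreover,
$$\psi(u)=\psi(v)\quad\Longrightarrow\quad\phi(K_u)\cap\phi(K_v)\ne\emptyset.\tag{4.1}$$
Indeed, if these images are disjoint, then so are the images of suitable $D$-intervals containing $K_u$ and $K_v$. A member of $\mathcal F$ then separates them.

For double $u$ put $\chi_u=\chi_{[0_K,u^-]}\in C(K)$. For $f\in C(K)$ put $\Delta f(u)=f(u^-)-f(u^+)$. Given $\varepsilon>0$, the set $A=\{u:|\Delta f(u)|\ge\varepsilon\}$ is finite, and some $g\in C(I)$ satisfies
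$$\Big\|f-\sum_{u\in A}\Delta f(u)\chi_u-g\circ q\Big\|\le\varepsilon.\tag{4.2}$$
To see this, note that $f-\sum_{u\in A}\Delta f(u)\chi_u$ oscillates by less than $\varepsilon$ on each $K_u$. By compactness, the same holds on each member of some finite partition into $D$-intervals.

Put $\sigma_n=\psi_*q_*\nu_n$, a null sequence in $M(Y)$. Suppose $\gamma\in M(I)$ is finitely supported and $\psi_*\gamma=\sigma_n$. Then
$$\gamma-q_*\nu_n=\sum c_i\langle u_i,v_i\rangle,\qquad\psi(u_i)=\psi(v_i),\qquad 2\sum|c_i|=\|\gamma-q_*\nu_n\|.$$
By (4.1), choose $s_i\in K_{u_i}$ and $t_i\in K_{v_i}$ with $\phi(s_i)=\phi(t_i)$. The finitely supported measure $\widehat\gamma=\nu_n+\sum c_i\langle s_i,t_i\rangle$ satisfies
$$q_*\widehat\gamma=\gamma,\qquad\phi_*\widehat\gamma=\phi_*\nu_n,\qquad\|\widehat\gamma\|\le\|\gamma\|+2.\tag{4.3}$$
Also, $\widehat\gamma(\chi_u)=F_\gamma(u)$ for every double $u\notin q(\operatorname{supp}\widehat\gamma)$.

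We regard measures on $I$ as measures on $[0,1]$. A bounded sequence $(\gamma_n)$ of mass-zero measures with $\int_0^1|F_{\gamma_n}|\to0$ is null, by integration by parts against polynomials.

### Step 3. The gaps that $\phi$ does not collapse

Let $V=\{u:\phi(u^-)\ne\phi(u^+)\}$. For a $D$-interval $J$, let $V_J$ consist of the $u\in V$ with $K_u\subset J$ and
$$\phi(J\cap[0_K,u^-])\cap\phi(J\cap[u^+,1_K])=\emptyset.$$
By continuity, these countably many sets cover $V$. Enumerate their closures in $I$ as $C_1,C_2,\dots$.

If $v<v'$ are nonconsecutive points of $\overline{V_J}$, then some point of $V_J$ lies strictly between them. By (4.1), $\psi(v)\ne\psi(v')$. Each $C_j$ has only countably many pairs of consecutive points. So there is a countable $N\subset Y$ such that $\psi$ is injective on each $C_j\setminus\psi^{-1}(N)$.

Put $Y_j=\psi(C_j)\setminus\bigcup_{i<j}\psi(C_i)$ and
$$M=\bigcup_j\big(\psi^{-1}(Y_j)\cap C_j\big),\qquad W=\bigcup_j\big(\psi^{-1}(Y_j)\setminus C_j\big).$$
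These two sets are disjoint. Each set $\psi^{-1}(Y_j)\setminus C_j$ is $\sigma$-compact. Any compact subset $W'$ of it has the same image as the compact set $C_j\cap\psi^{-1}(\psi(W'))\subset M$. Hence $W$ is the union of an increasing sequence of compact sets $W_k$, and there are compact $M_k\subset M$ with $\psi(W_k)\subset\psi(M_k)$.

### Step 4. Lifts that avoid $W$

Call a dipole $\langle a,b\rangle$ on $I$ *$k$-good* if $|a-b|<1/k$ and no point of $W_k$ lies strictly between $a$ and $b$. We allow $a=b$.

**Claim.** *There is $\eta_k>0$ such that, whenever $d(y,z)<\eta_k$, the dipole $\langle y,z\rangle$ is the $\psi_*$-image of a sum of four $k$-good dipoles.*

By the Lebesgue number lemma, it suffices to show that, for each $y$ and all $y'$ sufficiently close to $y$, two $k$-good dipoles suffice for $\langle y',y\rangle$. Suppose this fails along a sequence $y_m\to y$. Passing to a subsequence, choose $a_m\in\psi^{-1}(y_m)$ with $a_m\to a$.

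If $a\notin W_k$, then $\langle a_m,a\rangle$ is eventually $k$-good and maps to $\langle y_m,y\rangle$.

If $a\in W_k$, let $w_m$ be a point of $W_k$ nearest to $a_m$, so that $w_m\to a$. Choose $s_m\in M_k$ with $\psi(s_m)=\psi(w_m)$. Passing to a further subsequence, $s_m\to s\in M_k$. Then $s\notin W_k$ and $\psi(s)=y$. Both summands of $\langle a_m,w_m\rangle+\langle s_m,s\rangle$ are eventually $k$-good, and the sum maps to $\langle y_m,y\rangle$.

Either case is a contradiction, which proves the claim.

Take $\eta_k$ strictly decreasing to $0$. Write $\sigma_n=\sum c_i\langle y_i,z_i\rangle$ by Kantorovich–Rubinstein duality. By the Arzelà–Ascoli theorem, $\sum c_id(y_i,z_i)\to0$ as $n\to\infty$.

Lift each $\langle y_i,z_i\rangle$ by the claim, using the largest $k$ with $d(y_i,z_i)<\eta_k$. If there is no such $k$, use any single dipole that lifts it. Summing gives finitely supported $\beta_n\in M(I)$ with
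$$\psi_*\beta_n=\sigma_n,\qquad\|\beta_n\|\le4.$$

Enlarge the countable set $N$ to include the $\psi$-images of all endpoints of the dipoles used, and all the sets $\psi q(\operatorname{supp}\widehat\beta_n)$. For each fixed $k$, the total weight of the dipoles that are not $k$-good tends to $0$. Therefore
$$\int_0^1|F_{\beta_n}|\to0,\qquad F_{\beta_n}(u)\to0\quad\text{for }u\in W\setminus\psi^{-1}(N).\tag{4.4}$$

### Step 5. Convergence on $V$

We show that $F_{\beta_n}(u)\to0$ for $u\in V\setminus\psi^{-1}(N)$. Put $y=\psi(u)$. Exactly one point of $\psi^{-1}(y)$ lies outside $W$. By (4.4), we may assume this point is $u$.

Fix $0<\varepsilon<1$. Choose $f\in C(L)$ with $\Delta(f\circ\phi)(u)=1$, and let $A$ be the finite set where $|\Delta(f\circ\phi)|\ge\varepsilon$. Take a continuous $\theta:Y\to[0,1]$ equal to $1$ at $y$ and to $0$ on $\psi(A)\setminus\{y\}$. Replacing $f$ by $f\cdot(\theta\circ p)$, we may assume $A\subset\psi^{-1}(y)$.

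Apply $\widehat\beta_n$ to the approximation (4.2) of $f\circ\phi$. Its values on $f\circ\phi$, on $g\circ q$, and on $\chi_v$ for $v\in A\setminus\{u\}$ tend to $0$, by (4.3) and (4.4). Since $\|\widehat\beta_n\|\le6$, we get $\limsup_n|F_{\beta_n}(u)|\le6\varepsilon$. This proves the assertion.

### Step 6. Only countably many bad fibres remain

Call $u$ *bad* if it is double and $F_{\beta_n}(u)\not\to0$. We show that the bad points have only countably many $\psi$-images.

The formula $\iota(u)=\phi(u^-)$ defines a continuous map $I\setminus V\to L$, because $q$ is closed. It satisfies $p\iota=\psi$. Put
$$Z_{j,m}=\{u\in C_j\setminus\psi^{-1}(N):|F_{\beta_n}(u)|>1/m\text{ for infinitely many }n\}.$$
Each $F_{\beta_n}$ is continuous on the $G_\delta$ set $I\setminus\psi^{-1}(N)$, so $Z_{j,m}$ is Polish. By Step 5 it misses $V$.

The restriction of $\psi$ to $C_j\setminus\psi^{-1}(N)$ is a closed continuous bijection onto its image. Since $p\iota=\psi$, the map $\iota$ is an embedding on $Z_{j,m}$. So $\iota(Z_{j,m})$ is a Polish subspace of $L$.

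Next let $Y_\infty=Y\setminus\bigcup_j\psi(C_j)$. This is a $G_\delta$ set disjoint from $\psi(V)$. By (4.1), $p$ is injective on $p^{-1}(Y_\infty)$. As $p$ is closed, $p^{-1}(Y_\infty)$ is also Polish.

Suppose $u$ is bad and $\psi(u)\notin N$. Then $u\notin V\cup W$. Thus $\phi$ is constant on the gap $K_u$, and its value $\iota(u)$ lies in $p^{-1}(Y_\infty)$ or in some $\iota(Z_{j,m})$. By (P2), there are only countably many such values. Hence $E=\{\psi(u):u\text{ bad}\}$ is countable.

### Step 7. Removing the bad fibres

Enumerate $E$ without repetition, and write $\beta_n=\sum c_i\langle a_i,b_i\rangle$ as in Lemma 3. If $[a_i,b_i]$ meets $\psi^{-1}(E)$, take the first $e\in E$ whose fibre it meets. Let $a_i'$ and $b_i'$ be the first and last points of that fibre in $[a_i,b_i]$. Replace $\langle a_i,b_i\rangle$ by $\langle a_i,a_i'\rangle+\langle b_i',b_i\rangle$.

The resulting measures $\gamma_n$ satisfy
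$$\psi_*\gamma_n=\sigma_n,\qquad\|\gamma_n\|\le8,\qquad|F_{\gamma_n}|\le|F_{\beta_n}|.$$
In particular, $(\gamma_n)$ is null.

Let $\psi(u)=e\in E$, where $u$ is not one of the countably many points $b_i'$. Choose $\eta>0$ smaller than the distance from $u$ to the fibres of the finitely many predecessors of $e$. After the replacement, a dipole with $b_i-a_i<\eta$ contributes nothing to $F_{\gamma_n}(u)$. Hence
$$|F_{\gamma_n}(u)|\le\sum_{b_i-a_i\ge\eta}|c_i|\le\eta^{-1}\int_0^1|F_{\beta_n}|\to0.$$
So $F_{\gamma_n}(u)\to0$ for almost all double $u$.

The closed subspace $X_0=\{f\in C(K):\widehat\gamma_n(f)\to0\}$ therefore contains $\phi^*C(L)$, $q^*C(I)$, and almost all the functions $\chi_u$. By (4.2), $C(K)/X_0$ is separable. Since $\|\widehat\gamma_n\|\le10$, Sobczyk's theorem for separable quotients gives a null sequence with norms at most $20$ that agrees with $(\widehat\gamma_n)$ on $X_0$. It lifts $(\phi_*\nu_n)$, as required in Step 1. ∎

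## 5. Proof of Theorem C

If $L$ contains no Cantor set, all its Polish subspaces are countable, and Theorem B applies. Both converses rest on the following proposition.

**Proposition 6.** *Let $\phi:K\to L$ be a continuous surjection, where $K$ is a compact line containing no Cantor set. Let $P\subset L$ be a Cantor set and $H=\phi^{-1}(P)$. Suppose every fibre over $P$ has finitely many components in the ordered set $H$. Then $\phi$ fails the $c_0$EP.*

*Proof.* Suppose $\phi$ has the $c_0$EP. Adjoining two isolated endpoints mapped into $P$ preserves this property and the hypotheses. So assume $0_K,1_K\in H$.

A *bridge* is an interval of $K$ whose endpoints are consecutive points of $H$. A *block over $y\in P$* is the convex hull in $K$ of a component of $\phi^{-1}(y)$ in $H$. The blocks are pairwise disjoint closed intervals. Let $B_y$ be the union of the finitely many blocks over $y$. Then $\phi(B_y)\cap P=\{y\}$.

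*Step 1: $\phi^{-1}(\phi(B_y))=B_y$ for almost all $y\in P$.*

Take $p\in C(L)$ injective on $P$. Call a bridge *large* if $p\phi$ is nonconstant on it. There are countably many large bridges, by Lemma 1(a). Discard the images of their endpoints from consideration.

For each remaining $y$, the set $B_y$ consists of $\phi^{-1}(y)$ and all bridges with an endpoint in this fibre. On it, $p\phi=p(y)$. Suppose $s\notin B_y$ and $\phi(s)\in\phi(B_y)$. Then $s$ lies in a large bridge $J$, and some bridge with endpoints over $y$ has image meeting $\phi(J)$. Note that $y\notin\phi(J)$.

Fix $J$ and a compact $P'\subset P\setminus\phi(J)$. Apply Lemma 1(a) to $f\circ\phi$, where $f\in C(L)$ equals $0$ on $P'$ and $1$ on $\phi(J)$. It shows that only finitely many $y\in P'$ arise in this way. Since $P\setminus\phi(J)$ is $\sigma$-compact, Step 1 follows.

*Step 2: real coordinates for the blocks.*

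Choose increasing ramps $h_j$ on the countably many bridges whose endpoints have different images. Put $q=\sum_j2^{-j}h_j$. This function is constant on each block.

It also separates distinct blocks $J<J'$. Indeed, $\phi$ is nonconstant on the compact line $H\cap[\max J,\min J']$. The preimage of a suitable clopen subset of $P$ is a nonempty proper clopen subset of this line. It therefore separates two consecutive points, which span one of the chosen bridges.

If the value $q(J)$ is a two-sided limit point of $q(H)$, then
$$q^{-1}(q(J))=J.\tag{5.1}$$
For in this case both endpoints of $q^{-1}(q(J))$ are limits of points of $H$. They thus lie in $H$, and hence in $J$.

Choose $m$ and uncountably many $y$ that satisfy Step 1 and have exactly $m$ blocks $J_1(y)<\dots<J_m(y)$. Let $X\subset\mathbb R^m$ be the set of the points
$$\xi(y)=\big(q(J_1(y)),\dots,q(J_m(y))\big).$$
Each coordinate projection is injective on $X$.

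Almost all points of any set of reals are two-sided condensation points of it. Apply this to each coordinate projection of $X\cap O$, for every rational open box $O$. After deleting countably many points from $X$, we obtain:

**(∗)** For every $\xi\in X$ and $i\le m$, each neighbourhood of $\xi$ contains points of $X$ with larger $i$-th coordinate and points with smaller $i$-th coordinate.

In particular, (5.1) holds for the remaining blocks. Also, every set $\{\xi\in\overline X:\xi_i=u\}$ is nowhere dense in $\overline X$.

*Step 3: a category argument.*

Choose $y_n$ so that every tail of $(\xi(y_n))$ is dense in $X$. Choose $z_n\in P\setminus\{y_n\}$ whose distance to $y_n$ in a fixed compatible metric on $P$ tends to $0$. Then $(\langle y_n,z_n\rangle)$ is null. Let $(\nu_n)$ be a null sequence of lifts.

By Step 1, $\nu_n(B_{y_n})=1$. By (5.1), the measure $\alpha_n=q_*\nu_n$ has an atom of modulus at least $1/m$ at some coordinate $\xi_{i(n)}(y_n)$. So $|F_{\alpha_n}|>1/(3m)$ on a nonempty open real interval $U_n$ having that coordinate as an endpoint.

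By (∗), the relatively open set
$$O_n=\{\xi\in\overline X:\xi_{i(n)}\in U_n\}$$
has $\xi(y_n)$ in its closure. Hence $\bigcap_r\bigcup_{n\ge r}O_n$ is a dense $G_\delta$ subset of the compact space $\overline X$.

On the other hand, $F_{\alpha_n}(u)=F_{\nu_n}(\max q^{-1}(u))$ for $u\in q(K)$. Since $K$ contains no Cantor set, Lemma 4(d) shows that only countably many $u\in q(K)$ belong to infinitely many $U_n$. The dense $G_\delta$ set above is thus covered by countably many nowhere dense sets $\{\xi_i=u\}$. This contradicts Baire's theorem. ∎

Proposition 6 completes the proof of Theorem C(2).

For Theorem C(1), let $P\subset L$ be a Cantor set, and let $\phi_0:K_0\to L$ be a continuous surjection from a compact line. Replacing $K_0$ by $K_0\times\{0,1\}$, assume every nondegenerate closed interval contains a gap.

Put $H_0=\phi_0^{-1}(P)$. There is a continuous increasing retraction $r:K_0\to H_0$ that is locally constant off $H_0$. To construct it, cut each bridge at a gap and send each half to its endpoint in $H_0$. Send the two outer intervals to $\min H_0$ and $\max H_0$. Put $\rho=\phi_0r:K_0\to P$.

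Order $P$ as the usual Cantor set, and form the lexicographically ordered compact line
$$K=\bigcup_{y\in P}\{y\}\times\big(\{-\infty\}\cup\rho^{-1}(y)\cup\{+\infty\}\big).$$
Its projection $\pi:K\to P$ is continuous. Define a surjection $\Phi:K\to L$ by $\Phi(y,\pm\infty)=y$ and $\Phi(y,t)=\phi_0(t)$ for $t\in\rho^{-1}(y)$.

We check that $\Phi$ is continuous. For $f\in C(L)$,
$$f\Phi-f\pi=\sum_{y\in P}f_y,$$
where $f_y$ equals $f\phi_0-f\rho$ on the clopen interval $\{y\}\times\rho^{-1}(y)$ and vanishes elsewhere. For $\varepsilon>0$, the compact set $\{|f\phi_0-f\rho|\ge\varepsilon\}$ misses $H_0$, so $\rho$ takes finitely many values on it. Thus only finitely many of the disjointly supported continuous functions $f_y$ have norm at least $\varepsilon$. Their sum is continuous, and hence so is $\Phi$.

If $\Phi(y,t)\in P$, then $\Phi(y,t)=y$. Each fibre over $P$ is therefore convex in $\Phi^{-1}(P)$. The same holds for the composition $K\times\{0,1\}\to K\to L$, whose domain contains no Cantor set. By Proposition 6, this composition fails the $c_0$EP. ∎
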